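\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{notation}[thm]{Notation}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sh}[1]{(\mathbf{#1})}

\begin{document}

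\title[The density hypothesis for $SO_5$ via amplification]{The Cohomological Sarnak--Xue Density Hypothesis for $SO_5$ via Amplification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Evra, Gerbelli-Gauthier and Gustafsson that the cohomological Sarnak--Xue Density Hypothesis holds, shape by shape, for Gross inner forms of $SO_5$ over totally real fields. The multiplicity bounds come from (i) the large Hecke eigenvalues of non-generic representations at unramified primes, and (ii) a count of symmetric and skew-symmetric matrices of bounded height. Nothing about ramified local components is needed. As a result, the restriction on the primes dividing the level disappears, and the exponent for the Soudry shape drops from $1/2$ to $2/5$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The Sarnak--Xue Density Hypothesis}

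Let $F$ be a totally real field with adele ring $\A$. Let $G/F$ be a \emph{Gross inner form} of $SO_5$, that is, an inner form which splits at every finite place. For a non-zero ideal $q$ of norm $|q|$, let $K_f(q)\le G(\A_f)$ be the principal congruence subgroup of level $q$, and put
\[
X(q):=G(F)\backslash G(\A)/K_\infty K_f(q).
\]
For an irreducible unitary representation $\tau$ of $G_\infty$ or of $G(F_v)$, let $r(\tau)$ be the infimum of the $r\ge2$ for which its $K$-finite matrix coefficients lie in $L^r$.

\begin{notation}
We write $f_1\ll f_2$ if $f_1\le c_\epsilon|q|^\epsilon f_2$ for every $\epsilon>0$, with $c_\epsilon$ depending only on $\epsilon$ and on data declared to be fixed, such as $G$. The symbol $O(\cdot)$ allows no factor $|q|^\epsilon$. If $\omega(q)$ is the number of primes dividing $q$, then $2^{\omega(q)}\ll1$.
\end{notation}

Sarnak and Xue \cite{SX91} predicted that the multiplicity $m(\tau;q)$ of a representation $\tau$ of $G_\infty$ in $L^2(G(F)\backslash G(\A)/K_f(q))$ is $\ll\vol(X(q))^{2/r(\tau)}$. For cohomological representations, Evra, Gerbelli-Gauthier and Gustafsson \cite{EGG} formulated and proved a refinement in terms of Arthur's classification.

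Each cohomological $A$-parameter $\psi$ has a packet $\Pi_\psi$, a subset $\Pi_\psi(\epsilon_\psi)$ of automorphic members, and one of six \emph{$A$-shapes} $\varsigma(\psi)$, denoted $\sh G$, $\sh Y$, $\sh P$, $\sh Q$, $\sh B$, $\sh F$ (see Section~\ref{sec:arthur}). For an irreducible algebraic representation $E$ of $G_\infty$, the contribution of a shape $\varsigma$ to the $L^2$-cohomology of $X(q)$ has dimension
\[
h(G,\varsigma;q,E):=\sum_{\varsigma(\psi)=\varsigma}\ \sum_{\pi\in\Pi_\psi(\epsilon_\psi)}\dim H^*(\mathfrak g,K_\infty;\pi_\infty\otimes E)\cdot\dim\pi_f^{K_f(q)}.
\]
Let $r(\varsigma)$ be the supremum of $r(\pi_v)$ over all cohomological $\psi$ of shape $\varsigma$, all $\pi\in\Pi_\psi$, and all places $v$ which are real or at which $\pi_v$ is unramified.

\subsection{Conditionality}

The definitions above presuppose the endoscopic classification \cite{Art13,Tai19}. Statements about $A$-shapes therefore carry the hypothesis on which that classification rests, called \textbf{(EC)} in \cite[Section 1.2]{EGG}. Theorem~\ref{thm:amp} below is unconditional.

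\subsection{Results}

Our purpose is a new proof of the main theorem of \cite{EGG}.

\begin{thm}\label{thm:main}
Let $G$ be a Gross inner form of $SO_5$ over a totally real field, fix $E$, and assume \textbf{(EC)}. Then for every $A$-shape $\varsigma$ and every ideal $q$,
\[
h(G,\varsigma;q,E)\ll\vol(X(q))^{\frac{2}{r(\varsigma)}}.
\]
\end{thm}

In \cite{EGG} the primes dividing $q$ must exceed $10[F:\mathbb Q]+1$. No such condition is needed here. We prove the following explicit bounds, to be compared with the volume, which has order $|q|^{10}$.

\begin{thm}\label{thm:h}
In the setting of Theorem~\ref{thm:main},
\[
h(G,\varsigma;q,E)\ll\begin{cases}
|q|^{10}&\varsigma=\sh G,\sh Y,\\
|q|^{5}&\varsigma=\sh P,\\
|q|^{4}&\varsigma=\sh Q,\sh B,\\
1&\varsigma=\sh F.
\end{cases}
\]
\end{thm}

These agree with the bounds of \cite{EGG}, except that the bound there for $\sh Q$ is $|q|^5$.

\begin{cor}\label{cor:betti}
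Assume \textbf{(EC)}. Every fixed cohomological $\tau$ satisfies $m(\tau;q)\ll\vol(X(q))^{2/r(\tau)}$. Moreover, $\dim H^d_{(2)}(X(q);E)\ll\vol(X(q))^{1/2}$ whenever $2d\ne\dim X(q)$.
\end{cor}

The core of the proof is a statement in which $A$-parameters play no role. For a finite place $v$ with residue field of size $p_v$, let $T_{10,v}$ and $T_{11,v}$ be the two basic Hecke operators (see Section~\ref{sec:hecke}). Their degrees are about $p_v^3$ and $p_v^4$.

\begin{thm}\label{thm:amp}
Fix an irreducible unitary representation $\tau$ of $G_\infty$. Let $\mathcal F$ be a family of mutually orthogonal irreducible subrepresentations $\pi$ of $L^2(G(F)\backslash G(\A))$ with $\pi_\infty\cong\tau$ and $\pi_f^{K_f(q)}\ne0$. Let $\chi_v=\pm1$ be signs independent of $\pi$. Then
\[
\sum_{\pi\in\mathcal F}\dim\pi_f^{K_f(q)}\ll|q|^n,
\]
uniformly in $\mathcal F$ and in the signs, in each of the following cases:
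\begin{enumerate}
\item $n=10$.
\item $n=5$, and the eigenvalue of $\chi_vT_{10,v}$ on $\pi_v^{K_v}$ is at least $\frac12p_v^2$ for all $\pi\in\mathcal F$ and all $v\nmid q$ with $p_v\ge16$.
\item $n=4$, and the eigenvalue of $\chi_vT_{11,v}$ on $\pi_v^{K_v}$ is at least $\frac12p_v^3$ for all $\pi\in\mathcal F$ and all $v\nmid q$ with $p_v\ge16$.
\end{enumerate}
\end{thm}

\subsection{Strategy}

The proof in \cite{EGG}, the only earlier one we know of, does its work at the primes dividing $q$. It uses depth preservation in the local Langlands correspondence, Schmidt's tables of local $A$-packets \cite{Sch20}, and the uniform bounds on fixed vectors of Marshall and Shin \cite{MS19}. For the shape $\sh P$ it follows \cite{GG23} in combining the endoscopic character relations with Ferrari's transfer of congruence subgroups \cite{Fer07}. Earlier, Cossutta and Marshall \cite{CM13} had bounded the contribution of theta lifts in towers of level $\fc\mathfrak p^k$.

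We use none of these tools, and work at the primes \emph{not} dividing $q$. A representation of shape $\sh P$, $\sh Q$ or $\sh B$ has a very large Hecke eigenvalue at every such prime. Its sign is given by a quadratic character, and only $O(2^{\omega(q)})$ characters can occur. Once the character is fixed, one signed sum of Hecke operators, over the primes of size $|q|^{5/2}$ or $|q|^2$, is large on the entire family. Bessel's inequality then reduces the problem to counting points of $SO_5$ and $\mathrm{Spin}_5$ of bounded height which are congruent to $1$ modulo $q$. The Cayley transform turns these points into skew-symmetric or symmetric matrices, and we count those rank by rank.

Several of the ideas have older sources. Bounding multiplicities by counting points in congruence subgroups is the method of \cite{SX91}; see \cite{GK23,Lut26} for the general relation between the two problems. Amplified kernels are due to Iwaniec and Sarnak \cite{IS95}. The closest precedent for our use of them is the work of Duke \cite{Duk95} and of Michel and Venkatesh \cite{MV02}, who bound the number of exotic forms of weight one through a constraint on their Hecke eigenvalues at all primes. The passage from a group element to its graph is borrowed from the doubling method \cite{GPSR87}, and Proposition~\ref{prop:series} is modelled on the classical computation of the constant term of a Siegel Eisenstein series. The bounds on $r(\varsigma)$ are standard, and we obtain them along the lines of \cite[Section 6]{EGG}. No result of \cite{EGG} is used.

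\subsection{Outline of the paper}

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:arthur} lists what we take from the classification. Section~\ref{sec:rate} bounds $r(\varsigma)$. Section~\ref{sec:count} contains the point count, and Section~\ref{sec:amp} the proof of Theorem~\ref{thm:amp}. The remaining results are deduced in Section~\ref{sec:final}.

\section{Preliminaries}\label{sec:prelim}

This section gathers classical facts about $G$, its spin cover and its Hecke operators.

\subsection{Groups and congruence subgroups}\label{sec:groups}

Fix a reductive model of $G$ over the ring of integers $\mathcal O$ of $F$. Give $K_v=G(\mathcal O_v)$ volume one, and let $K_v(q)$ be the kernel of reduction modulo $q$. Up to bounded factors, $\vol(X(q))$ equals
\begin{equation}\label{eq:vol}
[K_f(1):K_f(q)]=|q|^{10}\prod_{v\mid q}(1-p_v^{-2})(1-p_v^{-4}).
\end{equation}
The dimensions to be bounded can only grow when $q$ is multiplied by a fixed ideal. \emph{We may therefore assume that $q$ is divisible by any fixed ideal we like.} In particular $|q|$ is large, and the finitely many places at which any of our integral structures is bad all divide $q$.

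Write $G=SO(V)$ with $\dim V=5$, and let $\iota:\tilde G=\mathrm{Spin}(V)\to G$ be the double cover. The even Clifford algebra of $V$ is central simple of degree $4$, and $\tilde G$ is the isometry group of its symplectic involution \cite[\S15.C]{KMRT98}. Thus the elements of either group are matrices $\xi\in GL_m(D)$ with $\xi^*J\xi=J$, where $*$ is the (conjugate) transpose and $J$ is invertible, as follows.
\begin{center}
\begin{tabular}{ccccrr}
\toprule
Group&$D$&$m$&$J^*$&$n$&$\kappa$\\
\midrule
$G$&$F$&$5$&$J$&$5$&$-1$\\
$\tilde G$&$F$&$4$&$-J$&$4$&$1$\\
$\tilde G$&quaternion division algebra&$2$&$J$&$4$&$1$\\
\bottomrule
\end{tabular}
\end{center}
Here $n=m\deg D$, and the sign $\kappa$ is recorded for Section~\ref{sec:count}. The algebra $D$ splits at all finite places because $G$ does. Fix a maximal order of $D$. A congruence of matrices modulo an ideal is always meant locally, at the primes dividing that ideal.

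There is a fixed ideal $\fc$ with the following property. For $v\mid q$, each element of $K_v(q)$ is $\equiv1\bmod\fc^{-1}q$ as a matrix, and has a unique lift to $\tilde G(F_v)$ which is $\equiv1\bmod\fc^{-1}q$. Indeed, $\iota$ is a local analytic isomorphism at every place, and is \'etale over $\mathcal O_v$ at almost every place. We assume $4\fc^2\mid q$.

\subsection{Hecke operators}\label{sec:hecke}

Let $v\nmid q$ be finite, with uniformizer $\varpi$, and put $p=p_v$. An element $g\in G(F_v)$ has \emph{type} $(i,j)$, where $i\ge j\ge0$, if it lies in
\[
K_v\diag(\varpi^{i},\varpi^{j},1,\varpi^{-j},\varpi^{-i})K_v .
\]
Let $T_{ij}=T_{ij,v}$ be the indicator function of this double coset. It is invariant under inversion. The spinor norm of $g$ has valuation $i+j$ modulo $2$, and we call $g$ \emph{even} if $i+j$ is even.

By the Satake isomorphism \cite{Gro98}, the eigenvalues on the unramified representation with Satake parameter $s\in Sp_4(\mathbb C)$ are
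\begin{equation}\label{eq:satake}
T_{10}\mapsto p^{3/2}\tr s,\qquad T_{11}\mapsto p^2(\tr\wedge^2s-1)-1,
\end{equation}
and one has the relations
\begin{equation}\label{eq:relations}
\begin{aligned}
T_{10}*T_{10}&=T_{20}+(p+1)T_{11}+(p^3+p^2+p+1)T_{00},\\
T_{11}*T_{11}&=T_{22}+(p+1)T_{20}+(p-1)T_{11}+(p^4+p^3+p^2+p)T_{00}.
\end{aligned}
\end{equation}
Let $\mathcal H$ be the restricted tensor product of the spherical Hecke algebras at the finite places $v\nmid q$.

\subsection{Siegel sets}\label{sec:siegel}

Let $P_0$ be a minimal parabolic $F$-subgroup of $G$, with unipotent radical $N_0$. Let $A$ be the group of positive real points of a maximal split torus of $P_0$, embedded diagonally in $G_\infty$, and let $\delta(a)$ be the Jacobian of conjugation by $a\in A$ on $N_0(F_\infty)$. There are at most two simple roots $\alpha$. For a small constant $c_0>0$ put
\[
A_0=\{a\in A:\alpha(a)\ge c_0\text{ for all }\alpha\},\qquad \cS=P_0(F)\backslash P_0(\A)^1A_0K,\qquad K=K_\infty K_f(1).
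\]
By reduction theory (\cite{Bor69}, \cite[I.2]{MW95}), the map $\cS\to G(F)\backslash G(\A)$ is onto, with fibres of bounded size. We represent points of $\cS$ as $x=bak$, with $b$ in a relatively compact fundamental domain for $P_0(F)\backslash P_0(\A)^1$. Then
\begin{equation}\label{eq:siegel}
dx=\delta(a)^{-1}\,db\,da\,dk,\qquad x=ay\ \text{ with $y$ in a fixed compact set }\Omega .
\end{equation}
If $G$ is anisotropic, then $P_0=G$ and $A$ is trivial.

\section{Arthur's endoscopic classification}\label{sec:arthur}

We record here the facts about $A$-packets which enter the proof. A discrete $A$-parameter of $G$ is a formal sum $\psi=\boxplus_i\,\mu_i\boxtimes\nu(m_i)$. Here $\mu_i$ is a self-dual unitary cuspidal representation of $GL_{n_i}(\A)$, $\nu(m)$ is the irreducible $m$-dimensional representation of $SL_2(\mathbb C)$, and $\sum n_im_i=4$. The parameter is \emph{cohomological} if its infinitesimal character is that of an algebraic representation. Its shape is the list of pairs $(n_i,m_i)$, and there are six possibilities \cite{Art04}:
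\begin{center}
\begin{tabular}{cll}
\toprule
$\sh G$&$\mu\boxtimes\nu(1)$&$\mu$ on $GL_4$\\
$\sh Y$&$(\mu\boxtimes\nu(1))\boxplus(\mu'\boxtimes\nu(1))$&$\mu,\mu'$ on $PGL_2$\\
$\sh P$&$(\mu\boxtimes\nu(1))\boxplus(\chi\boxtimes\nu(2))$&$\mu$ on $PGL_2$\\
$\sh Q$&$\mu\boxtimes\nu(2)$&$\mu$ dihedral, with central character $\chi$\\
$\sh B$&$(\chi'\boxtimes\nu(2))\boxplus(\chi''\boxtimes\nu(2))$&put $\chi=\chi'\chi''$\\
$\sh F$&$\chi\boxtimes\nu(4)$&\\
\bottomrule
\end{tabular}
\end{center}
All the Hecke characters in the table have order at most two. In the last four cases we call $\chi$ \emph{the character of $\psi$}. We use the following results.

\begin{itemize}
\item[(A1)] (\cite[Theorem 1.5.2]{Art13}, \cite{Tai19}.) The part of the discrete spectrum of $G$ with regular algebraic infinitesimal character is $\bigoplus_\psi\bigoplus_{\pi\in\Pi_\psi(\epsilon_\psi)}\pi$, where $\psi$ runs over the cohomological parameters.

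\item[(A2)] If $\psi$ is cohomological, each $\mu_i$ is tempered at all finite places. This is clear for characters and dihedral representations. The other $\mu_i$ are regular algebraic and self-dual, and for them it is the Ramanujan theorem \cite{Clo13,Car12}, applied after a quadratic base change to a CM field.

\item[(A3)] (\cite{Moe09}.) If $\pi\in\Pi_\psi$ is unramified at a finite place $v$, then so are the $\mu_i$, and the Satake parameters are related by
\[
s(\pi_v)=\bigoplus_i s(\mu_{i,v})\otimes\diag\bigl(p_v^{(m_i-1)/2},\dots,p_v^{(1-m_i)/2}\bigr).
\]

\item[(A4)] (\cite{AJ87,AMR18,Tai19}.) At a real place, the packet of a cohomological $\psi$ consists of modules $A_{\mathfrak q}(\lambda)$ whose Levi subgroup $L$ is such that $\psi|_{SL_2}$ is principal in $\hat L$. In particular, it consists of discrete series for the shapes $\sh G$ and $\sh Y$.
\end{itemize}

\section{Bounds on the rate of decay $r(\varsigma)$}\label{sec:rate}

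Theorem~\ref{thm:main} requires only upper bounds for $r(\varsigma)$, and these are quickly obtained.

\begin{prop}\label{prop:rate}
We have $r(\varsigma)\le2$ for $\varsigma=\sh G,\sh Y$, and $r(\varsigma)\le4$ for $\varsigma=\sh P,\sh Q,\sh B$.
\end{prop}

\begin{proof}
The first claim follows from (A2)--(A4). For the second, let $\pi_v$ be as in the definition of $r(\varsigma)$. We may assume that $G(F_v)$ is not compact. Let $\eta$ be the dominant real exponent in the Langlands data of $\pi_v$, and let $\rho$ be half the sum of the positive restricted roots. On the positive chamber, the $K$-finite matrix coefficients of $\pi_v$ are bounded by $e^{\eta-\rho}$ times a polynomial (\cite[Chapter VIII]{Kna01}, \cite{Mac71}), and Haar measure has density $O(e^{2\rho})$. So $r(\pi_v)\le4$ provided that $\rho-2\eta\ge0$ on the chamber.

Now $2\eta$ is zero or a restricted root. At a finite place, (A2) and (A3) give $2\eta=(1,0)$ or $(1,1)$. At a real place, $\eta$ is half the sum of the positive restricted roots of $L$ \cite[Theorem 6.16]{VZ84}, and by (A4) the derived algebra of $L$ is $\mathfrak{su}(2)$ or $\mathfrak{sl}_2(\mathbb R)$. If $G(F_v)$ is split, then $\rho=(\frac32,\frac12)$, and both $\rho-(1,0)$ and $\rho-(1,1)$ are non-negative on the chamber $x_1\ge x_2\ge0$. If $G(F_v)=SO(4,1)$, then $\rho$ is $\frac32$ times the unique positive restricted root.
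\end{proof}

\section{Bounds on rational points}\label{sec:count}

In this section we count points of bounded height congruent to $1$, treating the three rows of the table in Section~\ref{sec:groups} together.

\subsection{Heights}

Let $1\le j\le m$ and $\ell=j\deg D$. Regard $Z\in M_j(D_v)$ as an $\ell\times\ell$ matrix. For finite $v$ we do this by identifying the maximal order of $D_v$ with a matrix ring over $\mathcal O_v$; for real $v$ we identify $D_v$ with $\mathbb R$, $M_2(\mathbb R)$ or $\mathbb H\subset M_2(\mathbb C)$. Let $\sigma_1,\dots,\sigma_\ell$ be the singular values of $Z$, meaning at a finite place the absolute values of its elementary divisors. Put
\[
\hgt_v(Z)=\prod_i\max(1,\sigma_i),\qquad \hgt(Z)=\prod_v\hgt_v(Z)\quad\text{for }Z\in M_j(D_\A).
\]
The height is invariant on both sides under the standard maximal compact subgroup of $GL_j(D_\A)$, which is stable under $*$. For invertible $Z$,
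\begin{equation}\label{eq:inverse}
\hgt_v(Z^{-1})=\hgt_v(Z)\,|\Nrd Z|_v^{-1}.
\end{equation}
Also, $\hgt_v(Z)$ is the largest absolute value of an $\ell\times\ell$ minor of $\binom{1}{Z}$, exactly for finite $v$ and up to a bounded factor for real $v$.

Let $\fs_j$ be the $F$-space of $Z\in M_j(D)$ with $Z^*=\mp Z$, where $J^*=\pm J$. Over $\bar F$ it becomes the space of skew-symmetric ($\kappa=-1$) or symmetric ($\kappa=1$) matrices of size $\ell$. Hence it has dimension $d=\ell(\ell+\kappa)/2$, and the map $Z\mapsto y^*Zy$ has determinant $(\Nrd y)^{\ell+\kappa}$. We normalize the measure on $\fs_j(\A)$ so that $\fs_j(F)$ has covolume one. If $\kappa=-1$, only even $j$ will occur.

Write a $j$-dimensional subspace of $D^m$ as $U=gD^j$ with $g\in GL_m(D)$, and take an adelic Iwasawa decomposition
\begin{equation}\label{eq:iwasawa}
g=k\begin{pmatrix}y&*\\0&*\end{pmatrix},\qquad y\in GL_j(D_\A).
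\end{equation}
The height of $U$ is $\hgt(U)=|\Nrd y|_\A$.

We use Godement's convergence criterion (\cite{Bor66}, \cite[II.1]{MW95}). Let $P$ be a parabolic subgroup of a connected reductive group $\mathcal G$, with modulus character $\delta_P$ extended to $\mathcal G(\A)$ by the Iwasawa decomposition. The criterion says that $\sum_{\gamma\in P(F)\backslash\mathcal G(F)}\delta_P(\gamma x)^\sigma$ converges locally uniformly for $\sigma>1$, and that the integral of $\delta_P^\sigma$ over the adelic points of the opposite unipotent radical converges in the same range. It gives
\begin{equation}\label{eq:godement}
\sum_{\dim U=j}\hgt(U)^{-s}<\infty\quad(s>n),\qquad\int_{\fs_j(\A)}\hgt(C)^{-s}\,dC<\infty\quad(s>\ell+\kappa).
\end{equation}
For the sum, take the stabilizer of $D^j$ in $GL_m(D)$, for which $\delta_P(g^{-1})=\hgt(U)^{-n}$. For the integral, take the Siegel parabolic of the hyperbolic form on $D^{2j}$ whose unipotent radical is $\fs_j$. On the opposite radical, $\delta_P$ is $\hgt(C)^{-(\ell+\kappa)}$ up to a bounded factor.

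\subsection{Matrices of a given rank}

\begin{prop}\label{prop:series}
Fix $s>s_0:=\max\{\ell+\kappa,\ (n+\ell+\kappa)/2\}$. For every ideal $\fa$,
\[
\sum_{Z}\hgt(Z)^{-s}=O\bigl(|\fa|^{d-\ell s}\bigr),
\]
where $Z$ runs over the elements of $\fs_m(F)$ of rank $j$ over $D$ with $Z\equiv0\bmod\fa$.
\end{prop}

\begin{proof}
The idea is to invert $Z$ on its image, after which the sum can be compared with an integral. Fix the image $U=gD^j$ of $Z$, and decompose $g$ as in \eqref{eq:iwasawa}. Then $Z=g\diag(B^{-1},0)g^*$ for a unique invertible $B\in\fs_j(F)$. Equivalently,
\[
Z=k\diag(C^{-1},0)k^*,\qquad C=(y^*)^{-1}By^{-1}\in\Lambda:=(y^*)^{-1}\fs_j(F)y^{-1}.
\]
By \eqref{eq:inverse} and the product formula, $\hgt(Z)=\hgt(C)\hgt(U)^2$. For $C\in\fs_j(\A)$, put $\phi(C)=\hgt(C)^{-s}$ if $C$ is invertible at each $v\mid\fa$ and $C^{-1}\equiv0\bmod\fa$, and put $\phi(C)=0$ otherwise. The matrices with image $U$ contribute at most $\hgt(U)^{-2s}\sum_{C\in\Lambda}\phi(C)$.

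Let $\mathcal B_j\subset\fs_j(\A)$ consist of the matrices which are integral at the finite places and have operator norm at most $c$ at the real places. By strong approximation we can fix $c$ so that $\fs_m(\A)=\fs_m(F)+\mathcal B_m$. Consider the surjection $\fs_m(\A)\to\fs_j(\A)$ sending $Y$ to the upper left block of $k^*Yk$. This block is $(y^*)^{-1}(g^*Yg)_{11}y^{-1}$. So the map sends $\fs_m(F)$ onto $\Lambda$ and $\mathcal B_m$ into $\mathcal B_j$. It follows that $\mathcal B_j$ contains a fundamental domain for $\Lambda$, \emph{whatever $U$ is}.

Adding $Y\in\mathcal B_j$ to $C$ changes $\phi(C)$ by at most a bounded factor. Indeed, the finite local heights are unchanged, the real singular values move by at most $c$, and the congruence is preserved because $(C+Y)^{-1}=C^{-1}(1+YC^{-1})^{-1}$. Since $\Lambda$ has covolume $\hgt(U)^{-(\ell+\kappa)}$, we get
\[
\sum_{C\in\Lambda}\phi(C)=O\Bigl(\hgt(U)^{\ell+\kappa}\int_{\fs_j(\A)}\phi\Bigr).
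\]
At each $v\mid\fa$ substitute $C=z_v^{-1}C'$, where $z_v$ generates $\fa\mathcal O_v$. On the support of $\phi$ the singular values of $C'$ are at least $1$, so $\hgt_v(C)=|z_v|_v^{-\ell}\hgt_v(C')$. Therefore
\[
\int\phi\le|\fa|^{d-\ell s}\int\hgt(C')^{-s}\,dC'=O\bigl(|\fa|^{d-\ell s}\bigr)
\]
by \eqref{eq:godement}. Finally, $\sum_U\hgt(U)^{\ell+\kappa-2s}$ converges, again by \eqref{eq:godement}.
\end{proof}

\subsection{Points congruent to the identity}

\begin{cor}\label{cor:count}
Let $1\le H=O(|q|^n)$. The number of $\xi\ne1$ with $\xi\equiv1\bmod\fc^{-1}q$ and $\hgt(\xi)\le H$ is
\[
\ll H^3|q|^{-5}\quad\text{in }G(F)\ \ (n=5),\qquad\qquad\ll H^3|q|^{-2}\quad\text{in }\tilde G(F)\ \ (n=4).
\]
\end{cor}

\begin{proof}
At each $v\mid q$, the matrix $\frac12(\xi+1)$ is a unit in the ring of integral matrices. So we may form the Cayley transform $Z=(\xi-1)(\xi+1)^{-1}J^{-1}$, which is non-zero and determines $\xi$. The relation $\xi^*J=J\xi^{-1}$ gives $Z\in\fs_m(F)$. Also $Z\equiv0\bmod\fa$, where $\fa$ is the quotient of $q$ by a fixed ideal. Moreover,
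\[
\binom{1}{Z}J(\xi+1)=\begin{pmatrix}J&J\\-1&1\end{pmatrix}\binom{1}{\xi}.
\]
The factor $J(\xi+1)$ multiplies all maximal minors by the same element of $F^\times$, and the block matrix is fixed and invertible. By the product formula, $\hgt(Z)=O(\hgt(\xi))$.

Taking $s=s_0+\epsilon$ in Proposition~\ref{prop:series}, we find that the number of $Z$ of a given rank is $\ll H^{s_0}|q|^{d-\ell s_0}$. Explicitly, these bounds are
\[
\frac{H^3}{|q|^5},\ \frac{H^4}{|q|^{10}}\quad(n=5,\ \ell=2,4),\qquad
\frac{H^3}{|q|^2},\ \frac{H^{7/2}}{|q|^4},\ \frac{H^4}{|q|^6},\ \frac{H^5}{|q|^{10}}\quad(n=4,\ \ell=1,2,3,4).
\]
In each list the first term dominates when $H=O(|q|^n)$.
\end{proof}

\section{Bounds via amplification}\label{sec:amp}

This section proves Theorem~\ref{thm:amp}. When $G$ is anisotropic, the argument is complete at the end of Section~\ref{sec:pointwise}.

\subsection{Positivity}

Let $\beta\ge0$ be a bounded, compactly supported function on $G(\A)$, and put $\beta^\vee(g)=\beta(g^{-1})$. For a subgroup $\Delta\le G(F)$, define
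\[
\cK^\Delta_\beta(x,x')=\sum_{\gamma\in\Delta}(\beta*\beta^\vee)(x^{-1}\gamma x').
\]
We omit $\Delta$ when it is $G(F)$. By unfolding, this is the inner product in $L^2(\Delta\backslash G(\A))$ of the function $z\mapsto\sum_{\gamma\in\Delta}\beta(x^{-1}\gamma z)$ with the corresponding function for $x'$. Hence
\begin{equation}\label{eq:CS}
\cK^\Delta_\beta(x,x')^2\le\cK^\Delta_\beta(x,x)\,\cK^\Delta_\beta(x',x').
\end{equation}
For a compact set $W\subset G_\infty$, choose a compact set $W^+$ such that $\one_{W^+}*\one_{W^+}^\vee$ is bounded below on $W$ by a positive constant. Let $e_q$ be the indicator function of $\prod_{v\mid q}K_v(q)$ divided by its volume.

Our first use of \eqref{eq:CS} is to pass to the spin group. Put
\begin{align*}
\Gamma&=\{\gamma\in G(F):\gamma\in K_v(q)\text{ for all }v\mid q\},\\
\Gamma^1&=\Gamma\cap\iota\bigl(\{\xi\in\tilde G(F):\xi\equiv1\bmod\fc^{-1}q\}\bigr).
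\end{align*}
The subgroup $\Gamma^1$ is normal in $\Gamma$, because at $v\mid q$ the elements of $\Gamma$ have lifts congruent to $1$. For non-negative $k\in\mathcal H$, let $\Sigma_W(k)$ and $\Sigma^1_W(k)$ be the sums of $k(\gamma)$ over those $\gamma$ in $\Gamma$ and $\Gamma^1$, respectively, with $\gamma_\infty\in W$.

\begin{lem}\label{lem:spin}
Fix $W$. There is a fixed compact set $W'$ such that $\Sigma_W(u*u)\ll\Sigma^1_{W'}(u*u)$, uniformly over all non-negative $u\in\mathcal H$ for which $u*u$ is supported on elements that are even at every finite $v\nmid q$.
\end{lem}

\begin{proof}
Let $\Gamma^{\mathrm{ev}}\le\Gamma$ consist of the elements whose spinor norm has even valuation at all finite places. Only these contribute. Their spinor norms lie in a fixed finite subgroup of $F^\times/F^{\times2}$, by the unit theorem and the finiteness of the class number. An element of $\Gamma$ of trivial spinor norm is $\iota(\xi)$, with $\xi\in\tilde G(F)$ congruent to $\pm1$ modulo $\fc^{-1}q$ at each $v\mid q$. These signs determine its coset modulo $\Gamma^1$. Hence $[\Gamma^{\mathrm{ev}}:\Gamma^1]=O(2^{\omega(q)})\ll1$.

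Let $\beta=\one_{W^+}\otimes e_q\otimes u$. The sum of $\beta*\beta^\vee$ over a coset $\Gamma^1\gamma_0$ is $\cK^{\Gamma^1}_\beta(1,\gamma_0)$. By normality, $\cK^{\Gamma^1}_\beta(\gamma_0,\gamma_0)=\cK^{\Gamma^1}_\beta(1,1)$. So by \eqref{eq:CS}, no coset contributes more than $\Gamma^1$ itself. The lemma follows with $W'=W^+(W^+)^{-1}$.
\end{proof}

\subsection{The amplifier}

For $n=5$ or $4$, let $L=|q|^{n/2}$, and let $\mathcal P$ be the set of finite places with $L\le p_v\le2L$. None of them divides $q$, and by the prime ideal theorem $|\mathcal P|$ has order $L/\log L$. Put $T_v=T_{10,v}$ if $n=5$ and $T_v=T_{11,v}$ if $n=4$, and define
\[
t=\sum_{v\in\mathcal P}T_v,\qquad t_\chi=\sum_{v\in\mathcal P}\chi_vT_v .
\]
For $n=10$, let $t=t_\chi$ be the unit $1$ of $\mathcal H$. Note that $\Sigma_W(1)=O(1)$, since $G(F)$ is discrete in $G(\A)$.

\begin{prop}\label{prop:geom}
For $n=5$ or $4$ and any fixed $W$, we have $\Sigma_W(t*t)\ll|q|^{10}$.
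\end{prop}

\begin{proof}
Let $\gamma\in\Gamma$ be bounded at infinity and have type $(i_v,j_v)$ at $v\nmid q$. Then $\hgt(\gamma)=O(\prod p_v^{i_v+j_v})$. If $\gamma=\iota(\xi)\in\Gamma^1$, then the singular values of $\xi$ at $v\nmid q$ are $p_v^{(\pm i_v\pm j_v)/2}$, so $\hgt(\xi)=O(\prod p_v^{i_v})$.

Put $U_{ij}=\sum_{v\in\mathcal P}T_{ij,v}$ and $U=\sum_{v\ne w}T_v*T_w$, so that $t*t=U+\sum_vT_v*T_v$. The functions $U$, $U_{11}$, $U_{20}$ and $U_{22}$ are bounded by $2$ and vanish at the identity. Corollary~\ref{cor:count} gives the following bounds, for any fixed compact set at infinity.
\begin{center}
\begin{tabular}{lccc}
\toprule
Sum&Counted in&$H$&Bound\\
\midrule
$\Sigma(U_{20})$; and $\Sigma(U)$ if $n=5$&$G$&$O(L^2)$&$L^6|q|^{-5}$\\
$\Sigma^1(U_{11})$&$\tilde G$&$O(L)$&$L^3|q|^{-2}$\\
$\Sigma^1(U+U_{22})$ if $n=4$&$\tilde G$&$O(L^2)$&$L^6|q|^{-2}$\\
\bottomrule
\end{tabular}
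\end{center}
If $n=5$, apply Lemma~\ref{lem:spin} with $u=T_v$ for each $v$, and expand by \eqref{eq:relations}. Since $L=|q|^{5/2}$,
\begin{align*}
\Sigma_W(t*t)&\ll\Sigma_W(U)+\Sigma^1_{W'}(U_{20})+L\,\Sigma^1_{W'}(U_{11})+L^4\\
&\ll L^6|q|^{-5}+L^4|q|^{-2}+L^4\ll|q|^{10}.
\end{align*}
If $n=4$, apply Lemma~\ref{lem:spin} with $u=t$. Since $L=|q|^2$,
\begin{align*}
\Sigma_W(t*t)&\ll\Sigma^1_{W'}(U+U_{22})+L\,\Sigma^1_{W'}(U_{20})+L\,\Sigma^1_{W'}(U_{11})+L^5\\
&\ll L^6|q|^{-2}+L^7|q|^{-5}+L^4|q|^{-2}+L^5\ll|q|^{10}.\qedhere
\end{align*}
\end{proof}

\subsection{A pointwise bound}\label{sec:pointwise}

Let $\Omega$ be as in \eqref{eq:siegel}. Since $N_0(F)\backslash N_0(\A)$ is compact, there is a compact set $\Omega'=\Omega'^{-1}\supset\Omega$ such that $N_0(\A)y_f\subset N_0(F)\Omega'$ for the finite part $y_f$ of each $y\in\Omega$. Fix an ideal $\fb$ such that
\begin{equation}\label{eq:conj}
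yK_f(\fb q)y^{-1}\subset K_f(q)\qquad\text{for all }y\in\Omega'\text{ and all }q.
\end{equation}
We may assume that $\fb\mid q$, and that $y_v\in K_v$ for all $y\in\Omega'$ and all finite $v\nmid q$.

\begin{lem}\label{lem:kernel}
Let $W_0$ be a small enough fixed compact neighbourhood of $1$ in $G_\infty$, and let $\beta=\one_{W_0}\otimes e_{\fb q}\otimes t$. There is a fixed compact set $W$ such that for all $x=bak\in\cS$,
\[
\cK_\beta(x,x)=O\bigl(\delta(a)\,|q|^{10}\,\Sigma_W(t*t)\bigr).
\]
\end{lem}

\begin{proof}
Write $x=ay$ with $y\in\Omega$. Let $\bar P_0$ be the parabolic opposite to $P_0$. As the big cell is open and $W_0$ is small, $y_\infty W_0W_0^{-1}y_\infty^{-1}\subset C\bar C$ for fixed compact sets $C\subset N_0(F_\infty)$ and $\bar C\subset\bar P_0(F_\infty)$. So every $\gamma$ contributing to $\cK_\beta(x,x)$ has $\gamma_\infty\in(aCa^{-1})(a\bar Ca^{-1})$.

The set $a\bar Ca^{-1}$ stays bounded for $a\in A_0$. Fix a compact neighbourhood $C_1$ of $1$ in $N_0(F_\infty)$, and take a maximal family of disjoint translates $u_iC_1$ with $u_i\in aCa^{-1}$. They lie in $a(C\cdot a^{-1}C_1a)a^{-1}$, which has volume $O(\delta(a))$, so there are $O(\delta(a))$ of them. By maximality the sets $u_iC_1C_1^{-1}$ cover $aCa^{-1}$. Hence $\gamma_\infty\in\bigcup_iu_iW_1$ for a fixed compact set $W_1$. With $\beta'=\one_{W_1^+}\otimes e_{\fb q}\otimes t$, we obtain
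\[
\cK_\beta(x,x)=O\Bigl(\sum_i\cK_{\beta'}(u_iy_f,y_f)\Bigr)=O\Bigl(\delta(a)\sup_{z\in\Omega'}\cK_{\beta'}(z,z)\Bigr).
\]
The second step uses \eqref{eq:CS} and the left $G(F)$-invariance of the kernel. For $z\in\Omega'$, every $\gamma$ contributing to $\cK_{\beta'}(z,z)$ is bounded at infinity and lies in $\Gamma$, by \eqref{eq:conj}. Its contribution is $O(|q|^{10}(t*t)(\gamma))$, by \eqref{eq:vol}.
\end{proof}

Now let $\mathcal F$ be as in Theorem~\ref{thm:amp}; we may assume that it is finite. Fix a $K_\infty$-finite unit vector $w$ of $\tau$. Let $\{f_i\}$ be the orthonormal system of automorphic forms obtained by tensoring $w$ with an orthonormal basis of $\pi_f^{K_f(q)}$ for each $\pi\in\mathcal F$. Our task is to bound the number of the $f_i$. Write $R$ for the right regular representation.

\begin{prop}\label{prop:pointwise}
For all $x=bak\in\cS$ and all $g$ in a fixed small neighbourhood of $1$ in $G_\infty$,
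\[
\sum_i|f_i(x)|^2\ll|q|^n\delta(a),\qquad\sum_i|f_i(xg)-f_i(x)|^2\ll\|\log g\|^2\,|q|^n\delta(a).
\]
\end{prop}

\begin{proof}
Let $\lambda_i$ be the eigenvalue of $t_\chi$ on $f_i$, and let $\varphi$ be a function on $G_\infty$ with $|\varphi|\le\one_{W_0}$. Then
\[
\lambda_i\,R(\varphi)f_i(x)=\int_{G(F)\backslash G(\A)}\ \sum_{\gamma\in G(F)}(\varphi\otimes e_{\fb q}\otimes t_\chi)(x^{-1}\gamma z)\,f_i(z)\,dz,
\]
and the test function is bounded in absolute value by $\beta$. Bessel's inequality and Lemma~\ref{lem:kernel} give
\[
\sum_i\lambda_i^2\,|R(\varphi)f_i(x)|^2\le\cK_\beta(x,x)\ll\delta(a)\,|q|^{10}\,\Sigma_W(t*t).
\]
If $n=10$, then $\lambda_i=1$ and $\Sigma_W(t*t)=O(1)$. Otherwise $\Sigma_W(t*t)\ll|q|^{10}$ by Proposition~\ref{prop:geom}, while the hypotheses of Theorem~\ref{thm:amp} give $\lambda_i^2\gg L^6=|q|^{15}$ for $n=5$, and $\lambda_i^2\gg L^8=|q|^{16}$ for $n=4$. In all three cases,
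\begin{equation}\label{eq:bessel}
\sum_i|R(\varphi)f_i(x)|^2\ll|q|^n\delta(a).
\end{equation}

There is a smooth $\varphi_0$, supported in the interior of $W_0$, with $\tau(\varphi_0)w=w$. Indeed, a Dirac sequence invariant under conjugation by $K_\infty$ preserves the finite-dimensional sum of isotypic spaces containing $w$, and converges there to the identity, which therefore lies in its linear span. Now $f_i(x)=R(\varphi_0)f_i(x)$ and $f_i(xg)=R(\varphi_0(g^{-1}\,\cdot))f_i(x)$. Apply \eqref{eq:bessel} to suitable multiples of $\varphi_0$ and of $\varphi_0(g^{-1}\,\cdot)-\varphi_0=O(\|\log g\|)$.
\end{proof}

If $G$ is anisotropic, integrating the first bound over $G(F)\backslash G(\A)$ proves Theorem~\ref{thm:amp}.

\subsection{The cusp}

In general, the factor $\delta(a)$ cancels against the measure \eqref{eq:siegel}. It remains to cut off the Siegel set at a power of $|q|$.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:amp}}]
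Put $I=\sum_i\int_\cS|f_i|^2$. By Section~\ref{sec:siegel}, $I$ is finite and is at least the number of the $f_i$. Let $Y$ be a fixed power of $|q|$, chosen below. By Proposition~\ref{prop:pointwise}, the part of $\cS$ where all $\alpha(a)\le Y$ contributes $\ll|q|^n(\log Y)^2\ll|q|^n$ to $I$. The rest is covered by at most two sets $\cS_\alpha$, on which $\alpha(a)>Y$ is the largest value of a simple root.

Fix $\alpha$. Let $P=MN$ be the standard maximal parabolic with $\alpha$ occurring in $N$, and let $f_P(x)=\int_{N(F)\backslash N(\A)}f(ux)\,du$ be the constant term. We use $|f|^2\le2|f_P|^2+2|f-f_P|^2$.

\emph{The constant term.} Let $(a_s)_{s\in\mathbb R}$ be the one-parameter subgroup of $A$ which is central in $M$ and has $\alpha(a_s)=e^s$. Each $f=f_i$ has the infinitesimal character of $\tau$, and the centre of the enveloping algebra of $M_\infty$ is finite over that of $G_\infty$. So the functions
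\[
s\mapsto\delta(a_s)^{-1/2}f_P(a_sz),\qquad z\in G(\A),
\]
all satisfy one linear differential equation with constant coefficients, depending only on $\tau$ and $P$ \cite[I.3]{MW95}. Its solutions in $L^2[\log c_0,\infty)$ form a fixed finite-dimensional space. Hence, once $Y$ exceeds a constant, each of them has at most $\frac18$ of its squared norm on $[\log Y,\infty)$.

Write $a=a_sa'$ with $\alpha(a')=1$. Since $a_s$ is central modulo $N$, we have $f_P(bak)=f_P(a_sba'k)$. Also $\int_\cS|f_P|^2\le\int_\cS|f|^2<\infty$, because $\cS$ is fibred by copies of $N(F)\backslash N(\A)$ and $f_P$ is the average of $f$ on the fibres. So the previous paragraph applies to $z=ba'k$ for almost all $(b,a',k)$. Integrating over these variables gives
\begin{equation}\label{eq:const}
\sum_i\int_{\cS_\alpha}|f_{i,P}|^2\le\tfrac18I .
\end{equation}

\emph{The remainder.} Apply strong approximation to the centre of $N$ and to the quotient by it, both of which are vector groups. It shows that every $u\in N(\A)$ lies in $N(F)\,u_\infty\,(N(\A_f)\cap K_f(\fb q))$ for some $u_\infty\in N(F_\infty)$ with $\|\log u_\infty\|=O(|q|^c)$, where $c$ is a constant. For $x=ay\in\cS_\alpha$, \eqref{eq:conj} then gives $f_i(ux)=f_i(xg)$ with $g=x_\infty^{-1}u_\infty x_\infty$. Every root in $N$ involves $\alpha$, so $\|\log g\|=O(|q|^c/\alpha(a))$.

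Choose $Y=|q|^{c+1}$, so that $g$ is close to $1$. Averaging the second bound of Proposition~\ref{prop:pointwise} over $u$, we get $\sum_i|f_i(x)-f_{i,P}(x)|^2\ll|q|^{n+2c}\alpha(a)^{-2}\delta(a)$. Therefore
\begin{equation}\label{eq:nonconst}
\sum_i\int_{\cS_\alpha}|f_i-f_{i,P}|^2\ll|q|^{n+2c}\,Y^{-2}\log Y\ll|q|^n .
\end{equation}

By \eqref{eq:const}, the constant terms contribute at most $2\cdot2\cdot\frac18I=\frac12I$ in total. Together with \eqref{eq:nonconst}, this gives $\frac12I\ll|q|^n$.
\end{proof}

\section{Bounds on $h(G,\varsigma;q,E)$ and proof of the main theorem}\label{sec:final}

It remains to read off the Hecke eigenvalues of each shape.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:h}}]
Only finitely many unitary $\tau$ have cohomology with coefficients in $E$, and this cohomology is finite-dimensional \cite{VZ84}. So we may fix $\pi_\infty=\tau$ and bound $\sum\dim\pi_f^{K_f(q)}$. By (A1), the representations $\pi$ in this sum can be realized as mutually orthogonal subrepresentations of $L^2(G(F)\backslash G(\A))$. Theorem~\ref{thm:amp}(1) now settles $\sh G$ and $\sh Y$.

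For the other shapes, suppose that $\pi\in\Pi_\psi$ has a non-zero $K_f(q)$-fixed vector. By (A3), the character $\chi$ of $\psi$ is unramified at all finite $v\nmid q$. By Kummer theory there are $O(2^{\omega(q)})\ll1$ such characters, so we may fix $\chi$ as well. For $v\nmid q$, let $\chi_v=\pm1$ be its value on a uniformizer, and write $p=p_v$ and $s=s(\pi_v)$.

\emph{Shape $\sh P$.} By (A2) and (A3), $s=s'\oplus\chi_v\diag(p^{1/2},p^{-1/2})$, where $s'$ is a unitary $2\times2$ matrix. By \eqref{eq:satake}, the eigenvalue of $\chi_vT_{10,v}$ is
\[
p^2+p+\chi_vp^{3/2}\tr s'\ \ge\ p^2-2p^{3/2}\ \ge\ \tfrac12p^2\qquad(p\ge16).
\]
Theorem~\ref{thm:amp}(2) gives the bound $|q|^5$.

\emph{Shapes $\sh Q$ and $\sh B$.} Here $s=s'\otimes\diag(p^{1/2},p^{-1/2})$, with $s'$ unitary of determinant $\chi_v$. Hence $\tr\wedge^2s=\chi_v(p+1+p^{-1})+\tr\mathrm{Sym}^2s'$. By \eqref{eq:satake}, the eigenvalue of $\chi_vT_{11,v}$ is
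\[
p^3+p^2+p+\chi_v\bigl(p^2(\tr\mathrm{Sym}^2s'-1)-1\bigr)\ \ge\ p^3-3p^2\ \ge\ \tfrac12p^3\qquad(p\ge16).
\]
Theorem~\ref{thm:amp}(3) gives the bound $|q|^4$.

\emph{Shape $\sh F$.} By (A3), for $v\nmid q$ the representation $\pi_v$ is the composite of $\chi$ with the spinor norm. So $\pi$ is trivial on $\iota(\tilde G(F_v))$, and by strong approximation it is trivial on $\iota(\tilde G(\A))$. Hence $\pi$ is an automorphic character, and by weak approximation it is determined by $\chi$. The sum is thus at most $1$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
By Theorem~\ref{thm:h} and \eqref{eq:vol}, we have $h(G,\varsigma;q,E)\ll\vol(X(q))^\theta$, where $\theta=1$ for $\sh G$ and $\sh Y$, $\theta=\frac12$ for $\sh P$, $\theta=\frac25$ for $\sh Q$ and $\sh B$, and $\theta=0$ for $\sh F$. In each case $\theta\le2/r(\varsigma)$, trivially for $\sh F$ and by Proposition~\ref{prop:rate} otherwise.
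\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:betti}}]
Suppose that $\tau$ has cohomology with coefficients in $E$. By (A1), $m(\tau;q)$ is at most the sum of $h(G,\varsigma;q,E)$ over the shapes of the cohomological parameters whose packet at infinity contains $\tau$. These shapes satisfy $r(\varsigma)\ge r(\tau)$, so the first claim follows from Theorem~\ref{thm:main}.

Since $G_\infty$ has discrete series, the $L^2$-cohomology of $X(q)$ is computed by the discrete spectrum \cite{BC83}. By (A4), the shapes $\sh G$ and $\sh Y$ contribute only in the middle degree. By Theorem~\ref{thm:h}, the other shapes contribute $\ll|q|^5$.
\end{proof}

\end{document}
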